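# A short proof of the Courtney–Winter theorem on images of order zero maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtney and Winter proved that a self-adjoint subspace $X$ of a C\*-algebra, with a commuting local order unit $e$ such that $X^2\subset eX$, is a pre-C\*-algebra for the product determined by $xy=e(x\bullet y)$. We give a half-page proof of the full theorem, including their formula for the norm. In each irreducible representation of $C^*(X,e)$ the element $e$ is a positive scalar, and dividing by these scalars identifies $X$ with a \*-algebra of operators. The same picture gives the associated order zero map, and shows that the order unit hypothesis is redundant when $X$ is closed.

## 1. The theorem and earlier work

For $j\ge1$ define a continuous function $h_j$ on $[0,1]$ by
$$h_j(0)=0,\qquad h_j(t)=\min\{j^2t,\;1/t\}\quad(t>0).$$
Thus $h_j(t)$ increases to $1/t$ for each $t>0$. A *pre-C\*-norm* on a \*-algebra is a submultiplicative norm, not necessarily complete, that satisfies the C\*-identity.

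The following is the main theorem of Courtney and Winter [1, Theorem 3.1].

**Theorem 1.** *Let $B$ be a C\*-algebra, $X\subset B$ a self-adjoint linear subspace, and $e\in B$ a positive contraction. Assume:*

- **(C)** *$ex=xe$ for all $x\in X$.*
- **(O)** *$e$ is a local order unit: for each self-adjoint $x\in X$ there is $R>0$ with $x\le Re$.*
- **(P)** *$X^2\subset eX$: for all $x,y\in X$ there is $z\in X$ with $xy=ez$.*

*Then there is an associative bilinear map $\bullet\colon X\times X\to X$ with*
$$xy=e(x\bullet y)\qquad(x,y\in X)$$
*which makes $X$ a \*-algebra under the involution of $B$. If $e\in X$, then $e$ is its unit. Moreover, the limit*
$$\|x\|_\bullet=\lim_{j\to\infty}\|h_j(e)x\|$$
*exists, is finite, and defines a pre-C\*-norm on $(X,\bullet)$.*

It is not assumed that $B$ is unital or separable, that $X$ is closed, that $e\in X$, or that the constants in (O) are uniform.

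**The known proof.** The only earlier proof of Theorem 1 that I know is the one in [1]. It has four stages.

1. It proves order inequalities for commuting elements, in particular $|x|\le Re$ [1, Proposition 2.4].
2. It proves that powers of $e$ can be cancelled [1, Proposition 2.5].
3. It proves that $\|\cdot\|_\bullet$ is a norm and that $\|x\|_\bullet=\lim_j\|h_j(e)^2ex\|$. This is the hardest stage, and it uses an $\varepsilon$–$\delta$ argument on the joint spectrum of $e$ and $|x|$ [1, Proposition 3.2].
4. It uses these results to verify the axioms of a pre-C\*-algebra one at a time.

The same authors had earlier treated limits of CPC\*-systems, a special case in which $\|\cdot\|_\bullet$ is the ambient norm [2, Proposition 2.6].

**What is new.** Section 2 replaces all four stages by one explicit map from $X$ into a C\*-algebra. The axioms are inherited from that algebra, and the norm formula is an interchange of two suprema. No result of [1], and no theory of order zero or completely positive maps, is used.

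Section 3 is not needed for Theorem 1. It shows that the same map also yields the second theorem of the introduction of [1]. It then proves that (O) follows from (C) and (P) when $X$ is closed, which to my knowledge is new.

**Credit for ideas.** Dividing an order zero map by the image of the unit to obtain a homomorphism is the idea behind the structure theorems of Wolff [6] and Winter–Zacharias [5, Theorem 3.3]. In [5] the division is done by a strong limit in the bidual. For finite-dimensional domains, Winter [4, Proposition 4.1.1] describes order zero maps fibrewise as scalar multiples of homomorphisms. These results start from a C\*-algebra as domain, so they do not apply to Theorem 1, where that algebra has to be constructed. Turning a central element into a scalar by Schur's lemma is a classical device.

## 2. Proof of Theorem 1

We use two textbook facts.

- **Enough irreducible representations** [3, 2.7.3]. Every C\*-algebra $C$ has a family of nonzero irreducible representations $\sigma_i\colon C\to\mathcal B(H_i)$ such that $\|c\|=\sup_i\|\sigma_i(c)\|$ for all $c\in C$. (If $C=0$, the family is empty and the supremum is $0$.)
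- **Schur's lemma** [3, 2.3.1]. A bounded operator commuting with the image of an irreducible representation is a scalar.

**Proof.** Choose such a family for $C=C^*(X,e)\subset B$, and write $c_i=\sigma_i(c)$. By (C), $e$ is central in $C$, so $e_i=t_i1$ with $0\le t_i\le1$.

For each $x\in X$ there is a constant $R_x$ such that
$$\|x_i\|\le R_x\,t_i\qquad\text{for all }i. \tag{1}$$
Indeed, if $x=x^*$, then (O) applied to $\pm x$ gives $-Re\le x\le Re$ for some $R$, and hence $-Rt_i1\le x_i\le Rt_i1$. The general case follows by taking real and imaginary parts, which lie in $X$. In particular every $t_i$ is positive, since otherwise $\sigma_i$ would vanish on $X$ and on $e$, and so on $C$.

Let $M=\prod_i\mathcal B(H_i)$ be the C\*-algebra of bounded families. By (1) we can define
$$\pi\colon X\to M,\qquad \pi(x)=(x_i/t_i)_i .$$
This map is linear, \*-preserving and injective.

Given $x,y\in X$, use (P) to choose $z\in X$ with $xy=ez$. Dividing $x_iy_i=t_iz_i$ by $t_i^2$ gives
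$$\pi(x)\pi(y)=\pi(z).$$
Hence $z$ is unique, and we call it $x\bullet y$. The same equation shows that $\pi(X)$ is a \*-subalgebra of $M$ and that the bijection $\pi\colon X\to\pi(X)$ carries $\bullet$ to its product. Therefore $(X,\bullet)$ is a \*-algebra, and $x\mapsto\|\pi(x)\|$ is a pre-C\*-norm on it. If $e\in X$, then $\pi(e)=1$, so $e$ is the unit.

Finally, $\sigma_i(h_j(e)x)=h_j(t_i)x_i$, and $h_j(t_i)$ increases to $1/t_i$. So the sequence $\|h_j(e)x\|$ is nondecreasing, and
$$\lim_j\|h_j(e)x\|=\sup_j\sup_i h_j(t_i)\|x_i\|=\sup_i\frac{\|x_i\|}{t_i}=\|\pi(x)\|.\qquad\blacksquare$$

**Remark.** The last step works for any nonnegative continuous functions that increase pointwise to $1/t$ on $(0,1]$. Applied to $t\,h_j(t)^2$, it gives the second norm formula of [1, Proposition 3.2], which our proof does not need. Reading the inequality $x^*x\le R^2e^2$ in each coordinate also gives a formula without limits:
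$$\|x\|_\bullet=\min\{R\ge0: x^*x\le R^2e^2\}.$$

## 3. Two further consequences

### The order zero map

Identify $C$ with a C\*-subalgebra of $M$ by $c\mapsto(c_i)_i$. Then $e=(t_i1)_i$ is central in $M$, and $x=e\,\pi(x)$ for $x\in X$. The completion of $(X,\bullet,\|\cdot\|_\bullet)$, denoted $\mathrm C^*_\bullet(X)$ in [1], is
$$A=\overline{\pi(X)}\subset M .$$

A completely positive map has *order zero* if it preserves zero products of positive elements. Following [1], $e$ is an *order unit* for $X\neq0$ if there is $K>0$ with $x\le K\|x\|e$ for all self-adjoint $x\in X$. The least such $K$ is its *scaling factor*.

The next statement contains the second theorem of the introduction of [1].

**Corollary 2.** *Assume (C), (O) and (P).*

**(a)** *The formula $\Phi(a)=ea$ defines an injective, completely positive, contractive order zero map $\Phi\colon A\to B$ with $\Phi\circ\pi=\mathrm{id}_X$. Its inverse, defined on $\Phi(A)$, is completely positive.*

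**(b)** *If $X\ne0$ is closed in $B$, then $A=\pi(X)$, and $e$ is an order unit with scaling factor*
$$K=\|\Phi^{-1}\|=\|\Phi^{-1}\|_{\mathrm{cb}}.$$
*In particular, $\Phi$ is a complete isometry if $K=1$.*

**Proof.** (a) Since $e\,\pi(x)=x$, continuity gives $eA\subset\overline X\subset C$. So $\Phi$ takes values in $B$. Each matrix amplification $\Phi^{(r)}$ multiplies the $i$-th coordinate by $t_i\in(0,1]$. It is therefore injective and contractive, and $\Phi^{(r)}(a)\ge0$ if and only if $a\ge0$. The identity $\Phi(a)\Phi(b)=e^2ab$ shows that $\Phi$ has order zero.

(b) Now $\Phi(A)=X$, so $\pi=\Phi^{-1}$ maps onto $A$. It is bounded by the open mapping theorem. For self-adjoint $x\in X$,
$$x=e\,\pi(x)\le\|\pi\|\,\|x\|\,e .$$
Thus $e$ is an order unit, with $K\le\|\pi\|\le\|\pi\|_{\mathrm{cb}}$. It remains to prove $\|\pi\|_{\mathrm{cb}}\le K$.

For self-adjoint $a\in A$, divide the inequalities $\pm ea\le K\|ea\|e$ by $t_i$ in each coordinate. This gives $\|a\|\le K\|ea\|$.

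Fix $0<s<1/K$, and let $q$ be the \*-homomorphism on $A$ that keeps only the coordinates with $t_i>s$. A self-adjoint $a\in\ker q$ satisfies $\|a\|\le K\|ea\|\le Ks\|a\|$, so $a=0$. Hence $q$ is injective, and therefore completely isometric. For $a\in M_r(A)$ it follows that
$$\|\Phi^{(r)}(a)\|\ge s\|q^{(r)}(a)\|=s\|a\|.$$
Letting $s$ increase to $1/K$ gives $\|\pi\|_{\mathrm{cb}}\le K$. $\blacksquare$

The last paragraph is a quantitative variant of the argument for isometric order zero maps in [2, Proposition 1.8]. Part (a) also shows that the injectivity of $\Phi$, which appears as a condition in [1, Theorem 4.2], always holds.

### Closed subspaces need no order hypothesis

**Proposition 3.** *Let $X$ be a closed self-adjoint subspace of a C\*-algebra $B$, and let $e\in B$ be a positive contraction. Then (C) and (P) imply (O).*

**Proof.** Choose $\sigma_i$ and $t_i$ as in Section 2, which requires only (C). Suppose $t_i=0$. For any $x\in X$, writing $x^*x=ez$ gives $x_i^*x_i=0$. Then $\sigma_i=0$, a contradiction. So all $t_i$ are positive, and multiplication by $e$ is injective on $C$.

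Fix a self-adjoint $x\in X$. By (P) and this injectivity, the closed subspace
$$\{(y,z)\in X\times X: xy=ez\}$$
is the graph of a linear map $L\colon X\to X$. By the closed graph theorem, $L$ is bounded. We have $(L^nx)_i=x_i^{\,n+1}/t_i^{\,n}$. Since $x_i$ is self-adjoint, this gives
$$\bigl(\|x_i\|/t_i\bigr)^n\,\|x_i\|\le\|L\|^n\|x\|\qquad(n\ge1).$$
Taking $n$-th roots and letting $n\to\infty$ yields $\|x_i\|\le\|L\|\,t_i$ when $x_i\neq0$, and this is trivial when $x_i=0$. Hence $x\le\|L\|e$. $\blacksquare$

Closedness cannot be dropped. In $B=C_0((0,1])$, take $e(t)=t$ and
$$X=\{t\mapsto t\,p(\log t): p\text{ a complex polynomial}\}.$$
Then (C) and (P) hold, but $-t\log t$ is not dominated by any multiple of $e$.
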